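\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The general energy-transport system for optical lattices]{The general
energy-transport system for optical lattices: diffusion limit, existence,
sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The general energy-transport equations for fermions in an optical lattice are
rigorously derived from a Boltzmann equation with relaxation-type collisions
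and a mean-field potential of vanishing range. The limit is global in time,
the initial data are arbitrary, and the range may be much shorter than the mean
free path. It provides global weak solutions to the energy-transport system
with contact interaction and Joule heating, without any high-temperature
approximation. The assumption is Stoner's condition: the interaction strength
times the maximal density of states is smaller than one. This is a nonempty
condition in three or more dimensions. Weak-strong uniqueness and uniform
exponential decay to equilibrium are also proved. The threshold is sharp.
Above it, and hence for every nonzero interaction in one or two dimensions, the
limit fails even for data converging uniformly to a constant equilibrium.
The main tool is a gradient estimate obtained from a singular moment of the
Boltzmann equation.
\end{abstract}

\maketitle

\section{Introduction}

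Ultracold fermionic atoms can be confined to the minima of a standing light
wave. They tunnel between neighboring sites of this optical lattice, and two
atoms interact when they occupy the same site. The interaction strength can be
tuned, and the transport in the atomic cloud can be observed directly
\cite{SHR12}. On a semi-classical level, the cloud is described by a Boltzmann
equation and, where collisions are frequent, by diffusion equations for the
particle and energy densities \cite{MRR11}. This paper is concerned with the
passage from the first description to the second one and with the solvability
of the second one.

Let $f(t,x,p)\in[0,1]$ be the distribution function. The position $x$ and the
crystal momentum $p$ both vary in the torus $\T^d$ of unit measure. In the
diffusive scaling with Knudsen number $\alpha>0$, the Boltzmann equation reads
\begin{equation}\label{1.be}
  \alpha\pa_t f+u\cdot\na_x f+\na V\cdot\na_p f
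  =\frac{\nu_\alpha(n)}{\alpha}\big(\F(m)-f\big),\quad V=-U_0K_\delta*n.
\end{equation}
The band energy, the velocity, and the particle and energy densities are
$$
  \eps(p)=-2\eps_0\sum_{i=1}^d\cos(2\pi p_i),\quad u=\na_p\eps,\quad
  m=(n,E)=\int_{\T^d}(1,\eps)f\,dp,
$$
where $\eps_0>0$. Furthermore, $\nu_\alpha$ is the inverse relaxation time, and
$\F(m)=(1+e^{-\lambda_0-\lambda_1\eps})^{-1}$ is the Fermi--Dirac distribution
with the same densities $m$ as $f$. Both signs of the inverse temperature
$-\lambda_1$ are allowed. The constant $U_0\in\R$ is the interaction strength,
and $K_\delta$ is an approximation of the Dirac measure with range $\delta>0$.

For the contact interaction $\delta=0$, Braukhoff and J\"ungel
\cite[Prop.~1]{BrJu18} obtained in the formal limit $\alpha\to0$ the
energy-transport system
\begin{align}
  &\pa_t n+\diver J_0=0,\quad \pa_t E+\diver J_1=J_0\cdot\na V,\quad V=-U_0n,
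  \label{1.et1}\\
  &J_i=-D_{i0}(\na\lambda_0+\lambda_1\na V)-D_{i1}\na\lambda_1,\quad
  D_{ij}=\frac{1}{d\,\nu(n)}\int_{\T^d}|u|^2\eps^{i+j}\F(1-\F)dp,\label{1.et2}
\end{align}
where $i,j=0,1$ and $\nu=\lim_{\alpha\to0}\nu_\alpha$. They considered its
analysis to be out of reach and proved the existence of solutions to a
time-discrete version of its high-temperature approximation.

There are three difficulties. First, $V$ is no more regular than $n$, so the
force is a term of highest order and the Joule heating $J_0\cdot\na V$ is
quadratic in the gradients. Second, $\lambda=(\lambda_0,\lambda_1)$ is
unbounded at vacuum and at zero temperature, and no maximum principle is
available to exclude these states. Third, the system changes its type at the
zeros of $1-\Xi$, where
\begin{equation}\label{1.Xi}
  \Xi(m)=U_0\lambda_1\omega_0,\quad \omega_i=\int_{\T^d}\eps^i\F(1-\F)dp;
\end{equation}
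see \cite[Lemma 4]{BrJu18}. We now describe our results.

\subsection*{Diffusion limit and existence of weak solutions}

Let $N$ be the density of states, i.e.\ the density of the image of $dp$ under
$\eps$, and let $N_*=\sup N$. We assume that
\begin{equation}\label{1.st}
  \theta:=|U_0|N_*<1.
\end{equation}
This has the form of Stoner's criterion in the theory of itinerant magnetism
\cite{Sto38}. The number $N_*$ is finite exactly if $d\ge3$. (For $d=3$, the
known values of the lattice Green function \cite{Joy73} give
$1/N_*\approx6.9\,\eps_0$; this is not used below.)

Under \eqref{1.st}, we prove that solutions to \eqref{1.be} with arbitrary
initial data converge strongly, up to a subsequence, to a global weak solution
to \eqref{1.et1}--\eqref{1.et2}; see Theorem \ref{thm.lim}. If the relaxation
time is bounded, the range only needs to satisfy $\alpha^{8/7}\ll\delta\ll1$.
In particular, $\delta/\alpha\to0$ is allowed, so that the kernel becomes a
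Dirac measure even on the scale of the mean free path. As a consequence,
\eqref{1.et1}--\eqref{1.et2} has a global weak solution for all physically
admissible data, including vacuum and zero temperature. The collision frequency
$\nu=n(1-n)/\tau_0$ of \cite{SHR12} is covered. The solution coincides with the
classical one as long as the latter exists (Theorem \ref{thm.ws}).

Let us compare with the literature. Diffusion limits to scalar equations have
been proved, for instance, in \cite{CKT25,DMOS07,GoPo92,MaTa07}. In these
works, the potential is given or generated by a kernel that stays fixed in the
limit. Energy-transport models for semiconductors were derived formally in
\cite{BeDe96}, and a convergence proof under a nondegeneracy hypothesis on the
distribution function is due to Ben Abdallah, Desvillettes, and G\'enieys
\cite{BDG00}. The existence theory of \cite{DGJ97} needs uniformly positive
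definite diffusion matrices. Equation \eqref{1.be} with $\delta=0$ is related
to the Vlasov--Dirac--Benney equation, which is locally well posed under a
Penrose condition \cite{HaRo16}. Braukhoff showed that it has local analytic
solutions and that it is ill posed near equilibria with $\Xi>1$ \cite{Bra19}.
For relaxation towards a fixed equilibrium, he also constructed small global
analytic solutions \cite{Bra20}. No theory of weak solutions is known for
$\delta=0$, which is why we keep $\delta>0$ on the kinetic level. We are not
aware of an earlier global existence result for \eqref{1.et1}--\eqref{1.et2} or
of a rigorous derivation of this system.

The key idea is to multiply \eqref{1.be} by the singular field $b=d\,u/|u|^2$,
which is known in statistical mechanics from the formula for the microcanonical
temperature \cite{Rug97}. The usual moments lead to gradients of nonlinear and
degenerate functions of $m$. The moment with $b$ gives instead
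$$
  \na n-\Xi(m)\,K_\delta*\na n=\mbox{terms controlled by }f-\F(m),
$$
and $|\Xi|\le\theta$ holds up to zero temperature. Thus, the left-hand side can
be inverted without any information on the range of $m$. The right-hand side
contains derivatives and the force itself. We treat it first on the scale
$\delta$, by a multiplier of the type used by Dolbeault, Mouhot, and Schmeiser
\cite{DMS15}, and then on the scale of the mean free path, by a commutator
estimate; see Proposition \ref{prop.grad}.

\subsection*{Large-time behavior}

The same estimate shows that the solutions to \eqref{1.be} converge
exponentially fast to the constant equilibrium with the same mass and total
energy. No smallness of the data is needed, and the rate does not depend on
$\alpha$ and $\delta$; see Theorem \ref{thm.decay}.

\subsection*{Sharpness of the threshold}

If $|U_0|N_*>1$, both results are false. We construct local equilibria which
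converge uniformly to a constant state and whose evolutions develop, in a
vanishing time, density oscillations of fixed amplitude that persist forever;
see Theorem \ref{thm.inst}. This applies to every $U_0\neq0$ if $d\le2$.

\bigskip\noindent
Section \ref{sec.ent} collects the properties of the equilibria, the entropy,
and the moments. The gradient estimate is proved in Section \ref{sec.grad} and
applied to the diffusion limit in Section \ref{sec.lim} and to the large-time
behavior in Section \ref{sec.decay}. Section \ref{sec.inst} treats the case
$|U_0|N_*>1$. The solvability of \eqref{1.be} for fixed parameters is shown in
the Appendix.

\section{Equilibria and entropy structure}\label{sec.ent}

The following hypotheses are imposed throughout.
\begin{itemize}
\item[(H1)] $K_\delta=\delta^{-d}K(\cdot/\delta)$, where $K\in C_c^\infty(\R^d)$
is even and nonnegative with integral one.
\item[(H2)] $\nu_\alpha\in C^0([0,1])$ is strictly positive,
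$c_0n(1-n)\le\nu_\alpha(n)\le c_1$ for some $c_0,c_1>0$, and
$\nu_\alpha\to\nu\in C^1([0,1])$ uniformly as $\alpha\to0$.
\end{itemize}
We set $\beta=\alpha(\min\nu_\alpha)^{-1/2}$, so that $\alpha\le C\beta$.
Unless stated otherwise, constants $C$ depend only on $d$, $\eps_0$, $U_0$,
$K$, $c_0$, and $c_1$. The norm and the scalar product of $L^2(\T^d_x)$ are
denoted by $\|\cdot\|$ and $(\cdot,\cdot)$, and $\langle v\rangle$ is the
spatial mean of $v$.

\subsection{Equilibrium states}

The density of states is the $d$-fold convolution of
$N_1(z)=\pi^{-1}(4\eps_0^2-z^2)^{-1/2}1_{\{|z|<2\eps_0\}}$, and it is lower
semicontinuous. As $N_1\in L^{3/2}(\R)\setminus L^2(\R)$, Young's inequality
gives $N_*<\infty$ for $d\ge3$, while $N_*=\infty$ for $d\le2$. Let
$\overline\M\subset\R^2$ be the compact convex set of the moments
$\int(1,\eps)f\,dp$ of all functions $0\le f\le1$, and let $\M$ be its interior.

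\begin{lemma}[Equilibria]\label{lem.eq}
{\rm (i)} The map $\lambda\mapsto m$ is a diffeomorphism from $\R^2$ onto $\M$
with Jacobi matrix $\Omega=(\omega_{i+j})_{i,j=0,1}$. If $m\in\pa\M$, exactly
one function $0\le f\le1$ has the moments $m$. It is of the form
$1_{\{\xi_0+\xi_1\eps>0\}}$, and we denote it by $\F(m)$.

{\rm (ii)} The map $\F:\overline\M\to L^1(\T^d)$ is continuous, and for $d\ge3$,
$$
  \|\F(m)-\F(m')\|_{L^1(\T^d)}\le C|m-m'|^{1/2}.
$$

{\rm (iii)} The map $P=(P_0,P_1)$, where
$P_i(m)=d^{-1}\int|u|^2\eps^i\F(m)dp$, is injective on $\overline\M$.
\end{lemma}

\begin{proof}
The function $\Psi(\lambda)=\int\log(1+e^{\lambda_0+\lambda_1\eps})dp$ has the
gradient $m$ and the positive definite Hessian $\Omega$. Hence, $D\Psi$ is an
injective open map into $\M$. Since
$\Psi(\lambda)\ge\int(\lambda_0+\lambda_1\eps)_+dp
=\max_{m'\in\overline\M}\lambda\cdot m'$, the function
$\Psi(\lambda)-\lambda\cdot m$ has a minimizer for every $m\in\M$, so $D\Psi$
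is onto. A point $m\in\pa\M$ maximizes $\xi\cdot m'$ for some $\xi\neq0$. The
level sets of $\eps$ are null sets, so this forces
$f=1_{\{\xi_0+\xi_1\eps>0\}}$.

For $m\neq m'$, there is a unit vector $\xi$ such that
$(\xi_0+\xi_1\eps)(\F(m)-\F(m'))\ge0$. Indeed, we may take the direction of
$\lambda-\lambda'$ if $m,m'\in\M$, and the vector from part (i), up to sign,
if one of the points lies on $\pa\M$. Therefore,
$\xi\cdot(P(m)-P(m'))>0$, which is (iii). Moreover,
$\int|\xi_0+\xi_1\eps||\F(m)-\F(m')|dp\le|m-m'|$, so for any $\sigma>0$,
$$
  \|\F(m)-\F(m')\|_{L^1(\T^d)}
  \le\big|\{|\xi_0+\xi_1\eps|\le\sigma\}\big|+\sigma^{-1}|m-m'|.
$$
The measure on the right-hand side tends to zero as $\sigma\to0$, uniformly in
$\xi$, and it is at most $C\sigma$ if $N_*<\infty$. This proves (ii).
\end{proof}

We introduce $s(f)=f\log f+(1-f)\log(1-f)\in[-\log2,0]$ and
$h(m)=\int s(\F(m))dp$. Then $Dh=\lambda$ and $D^2h=\Omega^{-1}$ in $\M$. For
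$\bar m\in\M$ and $\bar\F=\F(\bar m)$, the relative entropy
$s(f|\bar\F)=s(f)-s(\bar\F)-s'(\bar\F)(f-\bar\F)$ satisfies
\begin{align}
  &2(f-\bar\F)^2\le s(f|\bar\F)\le\frac{(f-\bar\F)^2}{\bar\F(1-\bar\F)},
  \label{2.pin}\\
  &\int_{\T^d}s(f|\bar\F)dp=\int_{\T^d}s(f)dp-h(\bar m)
  -\bar\lambda\cdot(m-\bar m).\label{2.rel}
\end{align}

\begin{lemma}[Stoner bounds]\label{lem.st}
It holds that $\sup_\M\lambda_1\omega_0=-\inf_\M\lambda_1\omega_0=N_*$. If
$d\ge3$, $\bar m\in\M$, and $0\le f\le1$, then
\begin{equation}\label{2.st}
  \frac{|U_0\bar\lambda_1|}{2}(n-\bar n)^2\le\theta\int_{\T^d}s(f|\bar\F)dp.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_1\neq0$ and $G(z)=(1+e^{-\lambda_0-\lambda_1z})^{-1}$. Then
$|\lambda_1|\omega_0=\int_\R N|G'|dz$, and $|G'|$ is a probability density
which concentrates at $-\lambda_0/\lambda_1$ as $\lambda_1\to\pm\infty$. The
first statement follows from the lower semicontinuity of $N$. Next, let
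$\bar\lambda_1\neq0$. The functions $s$ and $y\mapsto\log(1+e^y)$ are convex
conjugates. Hence, using $\pa^2\Psi/\pa\lambda_0^2=\omega_0\le N_*/|\lambda_1|$,
$$
  \int_{\T^d}s(f|\bar\F)dp
  \ge yn-\Psi(\bar\lambda_0+y,\bar\lambda_1)+\Psi(\bar\lambda)
  \ge y(n-\bar n)-\frac{N_*y^2}{2|\bar\lambda_1|}
$$
for all $y\in\R$. Maximizing in $y$ gives \eqref{2.st}.
\end{proof}

\subsection{Entropy production}

A weak solution to \eqref{1.be} is a distributional solution
$f\in C^0([0,\infty);L^1(\T^{2d}))$ with $0\le f\le1$. We write $\F=\F(m)$ and
define $H(f)=\iint s(f)dpdx$ and, with the convention $0/0=0$,
$$
  Q(t,x)=\bigg(\frac{\nu_\alpha(n)}{\alpha^2}\int_{\T^d}
  \frac{(f-\F)^2}{\Theta}dp\bigg)^{1/2},\quad
  \Theta=\frac12\big(f(1-\F)+\F(1-f)\big).
$$

\begin{proposition}[Kinetic solutions]\label{prop.kin}
Let $d\ge1$, $U_0\in\R$, and $\alpha,\delta>0$. For every measurable
$0\le f^0\le1$, there exists a weak solution to \eqref{1.be} with $f(0)=f^0$.
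Every weak solution satisfies
\begin{equation}\label{2.ent}
  H(f(t_1))+\int_{t_0}^{t_1}\|Q\|^2dt\le H(f(t_0)),\quad 0\le t_0<t_1.
\end{equation}
In particular, $\int_0^\infty\|Q\|^2dt\le\log2<1$.
\end{proposition}

The proof follows standard lines and is given in the Appendix. Observe that
$\Theta\le1$ and $\int\Theta dp\le\min\{n,1-n\}\le C\nu_\alpha(n)$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{2.cs}
  \|f-\F\|_{L^2(\T^d_p)}\le\beta Q,\quad
  \frac1\alpha\bigg|\int_{\T^d}\phi(f-\F)dp\bigg|
  \le Q\bigg(\frac{1}{\nu_\alpha(n)}\int_{\T^d}\phi^2\Theta dp\bigg)^{1/2}
\end{equation}
for any $\phi\in L^2(\T^d_p)$.

\subsection{Moment equations}

We call the fields $u$ and $\eps u$ admissible and, if $d\ge3$, also
$$
  b=\frac{d\,u}{|u|^2}\quad\mbox{and}\quad\eps b.
$$
The zeros of $u$ are isolated and nondegenerate, and every admissible field $a$
satisfies $|a|\le C|u|^{-1}$ and $|Da|\le C|u|^{-2}$. Thus,
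$a\in L^2(\T^d)\cap W^{1,1}(\T^d)$. Splitting the integral at
$|u|=\|v\|_{L^1}^{1/3}$, we find for $|v|\le1$ that
\begin{equation}\label{2.sing}
  \int_{\T^d}|Da||v|dp\le C\|v\|_{L^1(\T^d)}^{1/3}.
\end{equation}
We define
\begin{align*}
  &P_a(m)=\frac1d\int_{\T^d}a\cdot u\,\F dp,\quad
  R_a(m)=-\frac1d\int_{\T^d}(\diver_pa)\F dp,\quad
  J_a=\frac1\alpha\int_{\T^d}af\,dp,\\
  &\Pi_a=\int_{\T^d}a\otimes u\,(f-\F)dp,\quad S_a=-\int_{\T^d}Da\,(f-\F)dp,
\end{align*}
and we write $P_i$, $R_i$, $J_i$ if $a=\eps^iu$. For $m\in\M$, an integration
by parts gives
\begin{equation}\label{2.PR}
  \frac{\pa P_i}{\pa\lambda_j}=\nu D_{ij},\quad R_i=\nu\lambda_1D_{i0},\quad
  R_b=\lambda_1\omega_0.
\end{equation}
The functions $P_a$ and $R_a$ are continuous on $\overline\M$. If $d\ge3$,
Lemmas \ref{lem.eq} and \ref{lem.st} and estimate \eqref{2.sing} show that on
$\overline\M$,
\begin{equation}\label{2.b}
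  P_b=n,\quad P_{\eps b}=E,\quad|R_b|\le N_*,\quad
  |R_a(m)-R_a(m')|\le C|m-m'|^{1/6}.
\end{equation}

\begin{lemma}[Moment equations]\label{lem.mom}
Let $f$ be a weak solution to \eqref{1.be} and let $a$ be admissible. Then, in
the sense of distributions,
\begin{align}
  &\pa_tn+\diver J_0=0,\quad\pa_tE+\diver J_1=J_0\cdot\na V,\label{2.bal}\\
  &\na P_a(m)+(R_a(m)+S_a)\na V
  =-\nu_\alpha J_a-\diver\Pi_a-\alpha^2\pa_tJ_a,\label{2.flux}
\end{align}
and pointwise,
\begin{equation}\label{2.est}
  |J_0|+|J_1|+\nu_\alpha|J_a|\le CQ,\quad\alpha|J_a|+|\Pi_a|\le C\beta Q,\quad
  |S_a|\le C\min\{1,\beta Q\}^{1/3}.
\end{equation}
The total energy density $e=E-\frac12nV$ satisfies, for
$\phi\in C^\infty(\T^d)$,
\begin{equation}\label{2.e}
  \frac{d}{dt}(e,\phi)=(J_1-VJ_0,\na\phi)+\frac{U_0}{2}(J_0,Z_\delta n),\quad
  Z_\delta v:=\na\big(K_\delta*(\phi v)-\phi K_\delta*v\big),
\end{equation}
where $\|Z_\delta v\|\le C\|\na\phi\|_{L^\infty}\|v\|$. In particular,
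$\langle n\rangle$ and $\langle e\rangle$ are conserved.
\end{lemma}

\begin{proof}
We multiply \eqref{1.be} by $1$, $\eps$, and $a$ and integrate in $p$. The last
choice is allowed, since $f$ is bounded and $a\in W^{1,1}(\T^d)$. The function
$\F$ is invariant under permutations and sign changes of the $p_i$. Hence,
$\int a\F dp=0$, and the matrices $\int a\otimes u\,\F dp$ and $-\int Da\,\F dp$
equal $P_a$ and $R_a$ times the unit matrix. This gives \eqref{2.bal} and
\eqref{2.flux}. Estimates \eqref{2.est} follow from \eqref{2.cs} and
\eqref{2.sing}. Since $K$ is even,
$$
  \frac{d}{dt}(nV,\phi)=(J_0,\na(\phi V))-U_0(J_0,\na K_\delta*(\phi n))
  =2(J_0,\na(\phi V))-U_0(J_0,Z_\delta n),
$$
which yields \eqref{2.e}. The bound for $Z_\delta$ follows from
$\int|y||\na K_\delta|dy\le C$ and
$$
  Z_\delta v(x)=\int_{\R^d}\na K_\delta(y)(\phi(x-y)-\phi(x))v(x-y)dy
  -\na\phi\,K_\delta*v(x).\qedhere
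$$
\end{proof}

Let $m_\infty=(\langle n\rangle,\langle e\rangle-\frac12U_0\langle n\rangle^2)$
be the constant state with the same mass and total energy as $f$. Then
\begin{equation}\label{2.mean}
  m_\infty-\langle m\rangle=\Big(0,\frac{U_0}{2}\Gamma\Big),\quad
  \Gamma:=\big(n-n_\infty,K_\delta*(n-n_\infty)\big),\quad
  |\Gamma|\le\|n-n_\infty\|^2.
\end{equation}
If $m_\infty\in\M$, with multipliers $\lambda^\infty$ and
$\F_\infty=\F(m_\infty)$, identity \eqref{2.rel} gives
\begin{equation}\label{2.H}
  H(f)-h(m_\infty)=\iint_{\T^{2d}}s(f|\F_\infty)dpdx
  -\frac{U_0\lambda_1^\infty}{2}\Gamma.
\end{equation}

\section{A uniform estimate for the gradient}\label{sec.grad}

The moments of $f$ need not be differentiable, so we estimate a regularization.
Set
$$
  \gamma=\beta+\delta,\quad\Lambda=\frac\gamma\delta\ge1,\quad
  \varrho=(\gamma\Lambda^7)^{1/6},\quad r=\frac{12}{7}.
$$
Let $\widetilde v=\eta*v$, where $\eta$ is a fixed nonnegative mollifier in
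$(t,x)$, rescaled to be supported in $\{|t|\le\gamma^2,\ |x|\le\gamma\}$. For
admissible $a$, we introduce the commutator
$$
  W_a=\eta*\big((R_a(m)+S_a)\na V\big)-R_a(m)\na\widetilde V.
$$

\begin{proposition}[Gradient estimate]\label{prop.grad}
Let $d\ge3$, let \eqref{1.st} hold, and let $f$ be a weak solution to
\eqref{1.be}. Let $0\le t_0<t_1$, $0<t_*\le1$, $I=(t_0+t_*,t_1-t_*)$, and
$q^2=\int_{t_0}^{t_1}\|Q\|^2dt$. If $\varrho\le1$ and $\gamma^2\le t_*/2$, then
$\na\widetilde m=X_1+X_2$, and
\begin{equation}\label{3.main}
  \|m-\widetilde m\|_{L^2}\le C\varrho q,\quad\|X_1\|_{L^2}\le Cq,\quad
  \|X_2\|_{L^r}+\|W_a\|_{L^r}\le C\varrho q^{7/6}.
\end{equation}
The norms are taken over $I\times\T^d$, and $C$ may also depend on $t_*$.
\end{proposition}

\begin{proof}
{\em Step 1.} We start with an estimate on the scale $\delta$. Let
$\ell=\kappa\delta$, where $\kappa\in(0,1)$ is fixed below, and set
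$$
  B=(1-\ell^2\Delta)^{-1},\quad
  \|v\|_\ell^2=-(v,\Delta Bv)=\|\na Bv\|^2+\ell^2\|\Delta Bv\|^2.
$$
The Fourier transform of $K$ satisfies $|\widehat K(\xi)|\le1$ and
$|\xi||\widehat K(\xi)|\le C_K$. Therefore,
$|\widehat K(\delta\xi)|^2(1+\ell^2|\xi|^2)\le1+\kappa^2C_K^2$, and
\begin{equation}\label{3.V}
  \|\na V\|\le|U_0|(1+\kappa C_K)\|n\|_\ell,\quad
  \|\na V\|_{L^\infty(\T^d)}\le C\delta^{-1}.
\end{equation}
We fix $\kappa$ such that $\theta':=(N_*+\kappa)|U_0|(1+\kappa C_K)<1$. By
\eqref{2.est} and Young's inequality, $|S_b|\le\kappa+C\beta Q$. Using the first
bound in \eqref{3.V} for the constant part and the second one for the part
containing $Q$, we obtain
\begin{equation}\label{3.force}
  \|(R_b(m)+S_b)\na V\|\le\theta'\|n\|_\ell+C\Lambda\|Q\|.
\end{equation}
Furthermore, \eqref{2.bal}, \eqref{2.est}, and \eqref{3.V} imply that
\begin{equation}\label{3.dt}
  \|B\pa_tm\|\le C\delta^{-1}\|Q\|,\quad\|\na B\pa_tm\|\le C\delta^{-2}\|Q\|.
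\end{equation}

Let $\chi\in C_c^1(t_0,t_1)$ satisfy $0\le\chi\le1$, $|\chi'|\le C/t_*$, and
$\chi=1$ in $I'=(t_0+t_*/2,t_1-t_*/2)$. By \eqref{3.dt}, the function
$\chi^2\na Bn$ belongs to $H^1$ with respect to $(t,x)$. We use it as a test
function in \eqref{2.flux} with $a=b$. Since $P_b=n$, the quantity
$A^2=\int\chi^2\|n\|_\ell^2dt<\infty$ satisfies
\begin{align*}
  A^2&=-\int\chi^2\big((R_b+S_b)\na V+\nu_\alpha J_b,\na Bn\big)dt
  +\int\chi^2(\Pi_b,\na^2Bn)dt\\
  &\phantom{xx}{}+\alpha^2\int\big(J_b,2\chi\chi'\na Bn
  +\chi^2\na B\pa_tn\big)dt\\
  &\le\theta'A^2+C\Lambda qA+C\beta\ell^{-1}qA
  +C\alpha\beta\big(qA+\delta^{-2}q^2\big).
\end{align*}
As $\alpha\beta\le C\gamma^2$, it follows that $A\le C\Lambda q$. Next, we
repeat the computation with $a=\eps b$ and the test function $\chi^2\na BE$.
Now the force term is already under control, since
$|R_{\eps b}|+|S_{\eps b}|\le C$. We conclude that
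\begin{equation}\label{3.coarse}
  \int_{I'}\big(\|m\|_\ell^2+\|\na V\|^2\big)dt\le C\Lambda^2q^2.
\end{equation}

{\em Step 2.} If $\delta\ll\beta$, this bound is not uniform, but it controls
small translations. Let $\zeta\in\R\times\R^d$ lie in the support of $\eta$.
Since $\|m-Bm\|=\ell^2\|\Delta Bm\|\le\ell\|m\|_\ell$, we deduce from
\eqref{3.dt} and \eqref{3.coarse} that
\begin{align}
  \|m(\cdot-\zeta)-m\|_{L^2(I\times\T^d)}
  &\le2\|m-Bm\|_{L^2(I'\times\T^d)}+\gamma\|\na Bm\|_{L^2(I'\times\T^d)}
  \nonumber\\
  &\phantom{xx}{}+\gamma^2\|B\pa_tm\|_{L^2(I'\times\T^d)}
  \le C\gamma\Lambda q.\label{3.tr}
\end{align}
In view of $\gamma\Lambda\le\varrho^6\le\varrho$, this proves the first
estimate in \eqref{3.main}.

{\em Step 3.} With $z=(t,x)$, the commutator equals
$$
  W_a(z)=\int\eta(\zeta)\big[R_a(m(z-\zeta))-R_a(m(z))+S_a(z-\zeta)\big]
  \na V(z-\zeta)d\zeta.
$$
By \eqref{2.b} and \eqref{2.est}, the bracket is bounded by
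$C|m(z-\zeta)-m(z)|^{1/6}+C(\beta Q(z-\zeta))^{1/6}$. According to
\eqref{3.tr}, its norm in $L^{12}(I\times\T^d)$ is at most
$C(\gamma\Lambda q)^{1/6}$. H\"older's inequality with $1/r=1/12+1/2$ and
\eqref{3.coarse} give
$$
  \|W_a\|_{L^r}\le C(\gamma\Lambda q)^{1/6}\Lambda q=C\varrho q^{7/6}.
$$

{\em Step 4.} We convolve \eqref{2.flux} with $\eta$:
\begin{equation}\label{3.moll}
  \na\widetilde{P_a(m)}+R_a(m)\na\widetilde V=Y_a-W_a,\quad
  Y_a=-\widetilde{\nu_\alpha J_a}-\diver\widetilde\Pi_a
  -\alpha^2\pa_t\widetilde J_a.
\end{equation}
By \eqref{2.est},
$\|Y_a\|_{L^2}\le C(1+\beta/\gamma+\alpha\beta/\gamma^2)q\le Cq$. For $a=b$,
equation \eqref{3.moll} becomes
$$
  (1-T)\na\widetilde n=Y_b-W_b,\quad Tv:=U_0R_b(m)K_\delta*v.
$$
The operator $T$ has norm at most $\theta<1$ both in $L^2(I\times\T^d)$ and in
$L^r(I\times\T^d)$. Therefore,
$\na\widetilde n=(1-T)^{-1}Y_b-(1-T)^{-1}W_b$ is the desired decomposition for
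the first component. The same decomposition holds for
$\na\widetilde V=-U_0K_\delta*\na\widetilde n$, and \eqref{3.moll} with
$a=\eps b$ provides it for $\na\widetilde E$.
\end{proof}

\section{Diffusion limit and existence of solutions}\label{sec.lim}

We need a formulation of \eqref{1.et2} which is meaningful on $\pa\M$. A
{\em weak solution} with initial datum $m^0$ consists of a function $m=(n,E)$
with values in $\overline\M$ and of currents $J_0$, $J_1$ such that
$\na m,J_0,J_1\in L^2((0,\infty)\times\T^d)$, equations \eqref{1.et1} with
$m(0)=m^0$ hold in the sense of distributions, and
\begin{equation}\label{4.J}
  \nu(n)J_i=-\na P_i(m)-R_i(m)\na V,\quad i=0,1.
\end{equation}
On the set $\{m\in\M\}$, gradients of smooth functions of $m$ are given by the
chain rule. By \eqref{2.PR}, equations \eqref{4.J} coincide with \eqref{1.et2}
a.e.\ on this set.

Since $\na n\in L^2$ and $\pa_tn\in L^2(0,\infty;H^1(\T^d)')$, we have
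$n\in C^0([0,\infty);L^2(\T^d))$ and
$\pa_t(n^2/2)+\diver(nJ_0)=J_0\cdot\na n$. Thus, \eqref{1.et1} is equivalent to
\begin{equation}\label{4.cons}
  \pa_tw+\diver\mathbf J=0,\quad w=(n,e)=\Big(n,E+\frac{U_0}{2}n^2\Big),\quad
  \mathbf J=(J_0,J_1-VJ_0).
\end{equation}
As in \cite[Prop.~3]{BrJu18}, we introduce
$\mu=(\lambda_0+\lambda_1V,\lambda_1)$ and the positive definite matrix $L$
with the entries
$$
  L_{00}=D_{00},\quad L_{01}=L_{10}=D_{01}-VD_{00},\quad
  L_{11}=D_{11}-2VD_{01}+V^2D_{00}.
$$
Then $\mu$ is the derivative of $h$ with respect to $w$, and
$\mathbf J=-L\na\mu$ on $\{m\in\M\}$. We call a weak solution an
{\em entropy solution} if there exist $Q\in L^2((0,\infty)\times\T^d)$ and
$C>0$ such that
\begin{align}
  &|\na m|+|J_0|+|J_1|\le CQ\ \mbox{ a.e.},\quad
  \na\mu:L\na\mu\le Q^2\ \mbox{ a.e.\ on }\{m\in\M\},\label{4.Q}\\
  &\int_{\T^d}h(m(t))dx+\int_0^t\|Q\|^2dt'\le\int_{\T^d}h(m^0)dx
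  \quad\mbox{for a.e.\ }t>0.\label{4.ent}
\end{align}
We can now state our main theorem.

\begin{theorem}[Diffusion limit and existence]\label{thm.lim}
Let $d\ge3$, and let {\rm (H1)}, {\rm (H2)}, and \eqref{1.st} hold. Let
$f_\alpha$ be weak solutions to \eqref{1.be} with arbitrary initial data
$0\le f_\alpha^0\le1$, where $\delta=\delta(\alpha)$ satisfies
\begin{equation}\label{4.sc}
  \delta\to0\quad\mbox{and}\quad\beta^8/\delta^7\to0\quad\mbox{as }\alpha\to0.
\end{equation}
Then, for a subsequence, the initial densities $(n_\alpha^0,e_\alpha^0)$
converge weakly* to some $(n^0,e^0)$, and for all $T>0$,
$$
  f_\alpha\to\F(m)\ \mbox{ strongly in }L^2((0,T)\times\T^{2d}),\quad
  J_{i,\alpha}\rightharpoonup J_i\ \mbox{ weakly in }L^2((0,\infty)\times\T^d).
$$
The limit $(m,J_0,J_1)$ is a weak solution to \eqref{1.et1}--\eqref{1.et2} with
$m^0=(n^0,e^0-\frac12U_0(n^0)^2)$. If $f_\alpha^0\to\F(m^0)$ in $L^1(\T^{2d})$,
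it is an entropy solution.

In particular, \eqref{1.et1}--\eqref{1.et2} has a global entropy solution for
every measurable $m^0:\T^d\to\overline\M$ and every $\nu\in C^1([0,1])$ with
$\nu(n)\ge c_0n(1-n)$.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm.ws}
Let $d\ge3$, let \eqref{1.st} hold, and let
$\bar m\in C^2([0,T]\times\T^d;\M)$ solve \eqref{1.et1}--\eqref{1.et2}. Then
every entropy solution with $m^0=\bar m(0)$ equals $\bar m$ on $(0,T)$.
Consequently, if $f_\alpha^0\to\F(\bar m(0))$ in Theorem \ref{thm.lim}, the
whole family $(f_\alpha)$ converges to $\F(\bar m)$ on $(0,T)$.
\end{theorem}

\begin{remark}[Comments]\rm
1.\ If $\min\nu>0$, condition \eqref{4.sc} means that
$\alpha^{8/7}\ll\delta\ll1$. For $\nu=n(1-n)/\tau_0$, one may take
$\nu_\alpha=\nu+\alpha^\sigma$, and $\delta\ll\alpha$ remains possible if
$0<\sigma<1/4$. We do not claim that the exponent $8/7$ is optimal.

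2.\ If $\nu$ vanishes at $n=0$ or $n=1$, relation \eqref{4.J} does not
determine the currents on the set where $n$ takes this value. We do not know
whether this set can have positive measure.

3.\ Our results do not cover the kinetic equation with $\delta=0$, the
borderline case $\theta=1$, or the whole space. The uniqueness of entropy
solutions is left open.
\qed
\end{remark}

We first prove Theorem \ref{thm.lim}. The kinetic quantities carry the index
$\alpha$, and subsequences are not relabeled. Condition \eqref{4.sc} implies
that $\gamma\to0$ and $\varrho\to0$. Therefore, Proposition \ref{prop.grad}
applies, with $q\le1$, on any interval $I\Subset(0,\infty)$ if $\alpha$ is
small.

\subsection{Compactness}

By \eqref{3.main}, for $y\in\R^d$,
$$
  \|m_\alpha(\cdot,\cdot+y)-m_\alpha\|_{L^r(I\times\T^d)}\le C(I)(|y|+\varrho).
$$
The same bound holds for $w_\alpha=(n_\alpha,e_\alpha)$, because
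$e_\alpha=E_\alpha+\frac12U_0n_\alpha K_\delta*n_\alpha$. On the other hand,
\eqref{2.bal} and \eqref{2.e} give
$|\frac{d}{dt}(w_\alpha,\phi)|\le C\|\na\phi\|_{L^\infty}\|Q_\alpha\|$. Thus,
for fixed $\sigma>0$, the family $(K_\sigma*w_\alpha)$ is relatively compact in
$C^0([0,T]\times\T^d)$, and its distance to $w_\alpha$ in $L^r(I\times\T^d)$ is
at most $C(I)(\sigma+\varrho)$. Since $w_\alpha$ is uniformly bounded, a
subsequence converges strongly in $L^2((0,T)\times\T^d)$ for all $T$, and
a.e., to some $w=(n,e)$. Then $V_\alpha\to V=-U_0n$ and
$m_\alpha\to m=(n,e-\frac12U_0n^2)$ strongly. By \eqref{2.cs} and Lemma
\ref{lem.eq}, $f_\alpha\to\F(m)$ strongly in $L^2((0,T)\times\T^{2d})$.

In view of \eqref{2.est}, we may also assume that
$$
  Q_\alpha\rightharpoonup Q,\quad J_{i,\alpha}\rightharpoonup J_i,\quad
  \nu_\alpha J_{a,\alpha}\rightharpoonup G_a\quad\mbox{weakly in }
  L^2((0,\infty)\times\T^d)
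$$
for all admissible $a$. The limits satisfy $|J_i|+|G_a|\le CQ$. Moreover,
$G_{\eps^iu}=\nu(n)J_i$, since $\nu_\alpha(n_\alpha)\to\nu(n)$ boundedly and
a.e.

\subsection{The current densities}

We pass to the limit in \eqref{3.moll}. By \eqref{3.main},
$\na\widetilde V_\alpha\rightharpoonup\na V$ weakly and $W_a\to0$ strongly in
$L^r(I\times\T^d)$. The functions $P_a(m_\alpha)$ and $R_a(m_\alpha)$ converge
boundedly and a.e. Furthermore, $\Pi_{a,\alpha}$ and $\alpha^2J_{a,\alpha}$
tend to zero in $L^2$, so $Y_a\to-G_a$ in the sense of distributions. Hence,
$$
  \na P_a(m)+R_a(m)\na V=-G_a.
$$
For $a=\eps^iu$, this is \eqref{4.J}. For $a=b$ and $a=\eps b$, we find that
$$
  (1-U_0R_b(m))\na n=-G_b,\quad\na E=U_0R_{\eps b}(m)\na n-G_{\eps b}.
$$
Since $|U_0R_b|\le\theta<1$, we obtain $|\na m|\le CQ$. This proves the first
inequality in \eqref{4.Q}, and in particular
$\na m\in L^2((0,\infty)\times\T^d)$.

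\subsection{The Joule heating term}

We avoid the product $J_{0,\alpha}\cdot\na V_\alpha$ by using \eqref{2.e}. For
fixed $\phi$, the operators $Z_\delta$ are uniformly bounded in $L^2$, and
$Z_\delta v\to0$ for smooth $v$. By density and the strong convergence of
$(n_\alpha)$, we have $Z_\delta n_\alpha\to0$ strongly in
$L^2((0,T)\times\T^d)$. Thus, the last term in \eqref{2.e} vanishes in the
limit. Moreover, $V_\alpha J_{0,\alpha}\rightharpoonup VJ_0$. The limit in
\eqref{2.e} and in the first equation of \eqref{2.bal} gives \eqref{4.cons}
with $w(0)=(n^0,e^0)$. Hence, $(m,J_0,J_1)$ is a weak solution.

\subsection{The entropy inequality}

If $f_\alpha^0\to\F(m^0)$, inequality \eqref{4.ent} follows from \eqref{2.ent},
the strong convergence of $(f_\alpha)$, and weak lower semicontinuity. For
$\xi_0,\xi_1\in\R^d$, estimate \eqref{2.cs} gives
$$
  |\xi_0\cdot J_{0,\alpha}+\xi_1\cdot J_{1,\alpha}|
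  \le Q_\alpha\bigg(\frac{1}{\nu_\alpha(n_\alpha)}\int_{\T^d}
  \big(u\cdot(\xi_0+\eps\xi_1)\big)^2\Theta_\alpha dp\bigg)^{1/2}.
$$
The expression in parentheses is bounded, and on $\{m\in\M\}$ it converges in
measure, locally in time, to $D[\xi]:=\sum_{i,j}D_{ij}\xi_i\cdot\xi_j$.
Therefore, $|\xi_0\cdot J_0+\xi_1\cdot J_1|\le QD[\xi]^{1/2}$ a.e.\ on this
set, first for rational and then for all $\xi$. We choose
$\xi=(\na\lambda_0+\lambda_1\na V,\na\lambda_1)$. By \eqref{1.et2}, the
left-hand side then equals $D[\xi]=\na\mu:L\na\mu$, and \eqref{4.Q} follows.

Finally, for given $m^0$ and $\nu$, we take $f_\alpha^0=\F(m^0)$,
$\nu_\alpha=\nu+\alpha$, and $\delta=\alpha^{1/2}$. Then
$\beta\le\alpha^{1/2}$, so \eqref{4.sc} holds, and Proposition \ref{prop.kin}
provides the solutions $f_\alpha$. The proof of Theorem \ref{thm.lim} is
complete.

\subsection{Proof of Theorem \ref{thm.ws}}

We use the relative entropy method; see, e.g., \cite{Hop22} for related
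systems. Barred quantities belong to $\bar m$, and constants may depend on
$\bar m$. By \eqref{2.rel},
$$
  h(m)-h(\bar m)-\bar\mu\cdot(w-\bar w)
  =\int_{\T^d}s(\F(m)|\bar\F)dp-\frac{U_0\bar\lambda_1}{2}(n-\bar n)^2.
$$
Let $\HH(t)$ be the integral of this expression over $\T^d$. Inequalities
\eqref{2.pin} and \eqref{2.st} show that $\|w-\bar w\|^2\le C\HH$. From
\eqref{4.cons} and \eqref{4.ent}, we obtain for a.e.\ $t$,
$$
  \HH(t)\le-\int_0^t\int_{\T^d}\big(Q^2+\mathbf J:\na\bar\mu
  +\pa_t\bar\mu\cdot(w-\bar w)\big)dxdt'.
$$
Let $\sigma>0$ be so small that the closed $2\sigma$-neighborhood of the range
of $\bar w$ corresponds to a subset of $\M$, and let
$\mu^*\in C_c^\infty(\R^2;\R^2)$ coincide with $w\mapsto\mu$ on this
neighborhood. As $\pa\mu/\pa w$ is symmetric, Taylor's formula gives
$$
  \pa_t\bar\mu\cdot(w-\bar w)=\pa_t\bar w\cdot(\mu^*(w)-\bar\mu)
  +O(|w-\bar w|^2).
$$
Inserting $\pa_t\bar w=\diver(\bar L\na\bar\mu)$ and integrating by parts, we
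arrive at
$$
  \HH(t)\le\int_0^t\int_{\T^d}\big(Y+C|w-\bar w|^2\big)dxdt',\quad
  Y=-Q^2-\mathbf J:\na\bar\mu+\na(\mu^*(w)-\bar\mu):\bar L\na\bar\mu.
$$
Where $|w-\bar w|>\sigma$, the first inequality in \eqref{4.Q} yields
$Y\le-Q^2+CQ+C\le C|w-\bar w|^2$. Where $|w-\bar w|\le\sigma$, the matrix $L$
is uniformly positive definite and Lipschitz continuous in $w$, and the second
inequality in \eqref{4.Q} yields
$$
  Y\le-\na(\mu-\bar\mu):L\na(\mu-\bar\mu)
  -\na(\mu-\bar\mu):(L-\bar L)\na\bar\mu\le C|w-\bar w|^2.
$$
Gronwall's lemma shows that $\HH=0$, and the theorem follows.

\section{Large-time behavior}\label{sec.decay}

Recall that $m_\infty$ is the constant state with the mass and the total energy
of the initial datum.

\begin{theorem}[Uniform exponential decay]\label{thm.decay}
Let $d\ge3$, let \eqref{1.st} hold, and let $\mathcal K\subset\M$ be compact.
There exist $C,c>0$, independent of $\alpha$ and $\delta$, such that if
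$\varrho\le1/2$, every weak solution to \eqref{1.be} with
$m_\infty\in\mathcal K$ satisfies
$$
  \|f(t)-\F_\infty\|_{L^2(\T^{2d})}\le Ce^{-ct}\|f^0-\F_\infty\|_{L^2(\T^{2d})},
  \quad t>0.
$$
\end{theorem}

\begin{proof}
The constants may depend on $\mathcal K$. Let $\HH(t)=H(f(t))-h(m_\infty)$. By
\eqref{2.pin}, \eqref{2.st}, and \eqref{2.H},
\begin{equation}\label{5.eq}
  2(1-\theta)\|f-\F_\infty\|_{L^2(\T^{2d})}^2\le\HH
  \le C\|f-\F_\infty\|_{L^2(\T^{2d})}^2.
\end{equation}
We apply Proposition \ref{prop.grad} with $(t_0,t_1)=(t,t+3)$ and $t_*=1$,
which is possible since $\gamma\le\varrho^6$. The function
$v=\widetilde m-\langle\widetilde m\rangle$ is the convolution of
$\na\widetilde m$ with the gradient of the Green function of $\T^d$, and this
gradient is integrable. Hence, $v=v_1+v_2$, where $\|v_1\|_{L^2}^2\le Cq^2$ and
$\|v_2\|_{L^r}^r\le Cq^{7r/6}=Cq^2$. As $v$ is bounded,
$|v|^2\le4|v_1|^2+C|v_2|^r$. Together with the first estimate in
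\eqref{3.main}, this gives
$$
  \int_{t+1}^{t+2}\|m-\langle m\rangle\|^2dt'\le Cq^2.
$$
By \eqref{2.mean}, $\|m-m_\infty\|\le C\|m-\langle m\rangle\|$. The map $\F$ is
bounded, and smooth near $\mathcal K$, so
$\|\F(m)-\F_\infty\|_{L^2(\T^d_p)}\le C|m-m_\infty|$. We deduce from
\eqref{2.ent}, \eqref{2.cs}, and \eqref{5.eq} that
$$
  \HH(t+3)\le\int_{t+1}^{t+2}\HH dt'\le Cq^2\le C\big(\HH(t)-\HH(t+3)\big).
$$
Thus, $\HH(t+3)\le C(1+C)^{-1}\HH(t)$. We iterate and use \eqref{5.eq}.
\end{proof}

\begin{remark}\rm
1.\ If the constant states of the family in Theorem \ref{thm.lim} converge to a
point $m_\infty\in\M$, the limit inherits the decay
$\|m(t)-m_\infty\|\le Ce^{-ct}$.

2.\ The condition $m_\infty\in\M$ only excludes the data $f^0=\F(\bar m)$ with
constant $\bar m\in\pa\M$. Indeed, let $0<n_\infty<1$, and let
$\bar\F=1_{\{\pm(\eps-z)<0\}}$ have the density $n_\infty$. Its energy $\bar E$
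is the smallest, respectively largest, one at this density. Since $N\le N_*$,
we have $\int|\eps-z||f-\bar\F|dp\ge(n-n_\infty)^2/(2N_*)$. Then \eqref{2.mean}
shows that $\pm(E_\infty-\bar E)\ge(1-\theta)\iint|\eps-z||f-\bar\F|dpdx$.
\qed
\end{remark}

\section{Instability above the threshold}\label{sec.inst}

A computation gives $\det(\pa\mu/\pa w)=(1-\Xi)/\det\Omega$. Therefore, the
diffusion matrix $L\,\pa\mu/\pa w$ of \eqref{4.cons} has a negative eigenvalue
at states with $\Xi>1$. By Lemma \ref{lem.st}, such states exist exactly if
$|U_0|N_*>1$. We show that the diffusion limit then breaks down.

\begin{theorem}[Sharpness]\label{thm.inst}
Let $d\ge1$, $U_0\neq0$, $|U_0|N_*>1$, and $\nu_\alpha=1$. There exist
$\bar m\in\M$, $c>0$, parameters $\alpha_k=\delta_k\to0$, and weak solutions
$f_k$ to \eqref{1.be} with initial data $\F(m_k^0)$ such that $m_k^0$ is
smooth, $m_k^0\to\bar m$ uniformly, and
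$$
  n_k(t)\rightharpoonup\bar n\ \mbox{ weakly in }L^2(\T^d)\ \mbox{ for all }t,
  \quad\|n_k(t)-\bar n\|\ge c\ \mbox{ for all }t\ge1/k.
$$
In particular, no subsequence converges strongly on any time interval, and no
$f_k$ converges to a constant equilibrium as $t\to\infty$.
\end{theorem}

\begin{proof}
{\em Step 1.} Let $\kappa_l$, $l\in\mathbb Z^d$, be the Fourier multipliers of
$v\mapsto K_\delta*v$, and let $\kappa$ be the one for $l=(1,0,\ldots,0)$. We
fix $\alpha=\delta$ so small that $|U_0|N_*\kappa>1$. By Lemma \ref{lem.st} and
continuity, $\Xi$ takes every value in $(0,|U_0|N_*)$. Hence, we can choose
$\bar m\in\M$ such that $\bar\Xi=\Xi(\bar m)$ satisfies $\bar\Xi\kappa>1$ and
$\bar\Xi\kappa_l\neq1$ for all $l$. Since $\kappa_l\to0$ as $|l|\to\infty$, the
operator $v\mapsto v-\bar\Xi K_\delta*v$ has a bounded inverse in $L^2(\T^d)$.
We set $\bar V=-U_0\bar n$.

{\em Step 2.} We claim that there exists $c'>0$ with the following property. If
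$m:\T^d\to\overline\M$ has the same mass and total energy as $\bar m$, and if
$V=-U_0K_\delta*n$ satisfies
\begin{equation}\label{6.stat}
  \na P_i(m)+R_i(m)\na V=0\quad(i=0,1),\quad\|V-\bar V\|_{C^1(\T^d)}\le c',
\end{equation}
then $m=\bar m$. Indeed, $P(m)$ has the Lipschitz constant $Cc'$, and $P^{-1}$
is uniformly continuous by Lemma \ref{lem.eq}. Moreover,
$|\langle m\rangle-\bar m|\le Cc'$. Thus, $m$ is uniformly as close to $\bar m$
as we wish if $c'$ is small. By \eqref{2.PR}, $\lambda$ is then Lipschitz
continuous, and \eqref{6.stat} means that $\na\lambda_1=0$ and
$\na\lambda_0=-\lambda_1\na V$. It follows that
$\na n=\omega_0\na\lambda_0=\Xi(m)K_\delta*\na n$. Since $\Xi(m)$ is uniformly
close to $\bar\Xi$, Step 1 shows that $\na n=0$. Then $\na\lambda=0$, and
$m=\bar m$.

{\em Step 3.} For small $\sigma>0$, let
$$
  m^0=\bar m+\sigma(\bar\omega_0,\bar\omega_1)\cos(2\pi x_1)
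  -\Big(0,\frac{U_0}{4}\sigma^2\bar\omega_0^2\kappa\Big),
$$
and let $f^\sigma$ be a weak solution with the initial datum $\F(m^0)$. By
\eqref{2.mean}, $m_\infty=\bar m$. Using \eqref{2.H} and $D^2h=\Omega^{-1}$, we
compute
\begin{equation}\label{6.H}
  H(f^\sigma(0))-h(\bar m)=\frac{\sigma^2\bar\omega_0}{4}(1-\bar\Xi\kappa)
  +O(\sigma^3)<0.
\end{equation}
Suppose that $\|V(t_j)-\bar V\|_{C^1}\le c'$ for some times $t_j\to\infty$, and
consider the translates $f_j=f^\sigma(t_j+\cdot)$ on $(0,1)$. Proposition
\ref{prop.kin} implies that $Q_j\to0$ in $L^2$. By Lemma \ref{lem.av} in the
Appendix, a subsequence of $(m_j)$ converges strongly in $L^2$ to some $m$, and
then $f_j\to\F(m)$ strongly. Since $\alpha$ and $\delta$ are fixed,
$(V_j)$ converges in $C^0([0,1];C^1(\T^d))$ by the Arzel\`a--Ascoli theorem.
The limit in Lemma \ref{lem.mom} shows that $m$ is independent of time and
satisfies \eqref{6.stat}. By Step 2, $m=\bar m$, so
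$\int_0^1H(f_j)dt\to h(\bar m)$. This contradicts \eqref{2.ent} and
\eqref{6.H}. As $\|V-\bar V\|_{C^1}\le C(\delta)\|n-\bar n\|$, we conclude that
$\|n^\sigma(t)-\bar n\|\ge c$ for all $t$ beyond some $T(\sigma)$, where $c>0$
does not depend on $\sigma$.

{\em Step 4.} Let $\sigma_k\to0$, and choose integers $j_k\to\infty$ with
$j_k^2\ge kT(\sigma_k)$. The function
$f_k(t,x,p)=f^{\sigma_k}(j_k^2t,j_kx,p)$ solves \eqref{1.be} with
$\alpha_k=\delta_k=\delta/j_k$. Its density is bounded and $1/j_k$-periodic
with mean $\bar n$, so it converges weakly to $\bar n$. Step 3 gives the lower
bound for $t\ge1/k$.
\end{proof}

\begin{appendix}
\section{Solution of the Boltzmann equation}

We prove Proposition \ref{prop.kin} by the usual combination of velocity
averaging and compactness \cite{DiLi89,Per89}; see \cite{CHS26} for a recent
existence theory for the Fermi--Dirac BGK model. The parameters $\alpha$ and
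$\delta$ are fixed.

\begin{lemma}[Velocity averaging]\label{lem.av}
Let $(f_j)$, $(g_j)$, $(g_j')$ be bounded in $L^\infty((0,T)\times\T^{2d})$ and
satisfy $\alpha\pa_tf_j+u\cdot\na_xf_j=g_j+\diver_pg_j'$. Then
$(\int f_j\psi dp)$ is relatively compact in $L^2((0,T)\times\T^d)$ for every
$\psi\in C^\infty(\T^d)$.
\end{lemma}

\begin{proof}
Because of the uniform bound, we may multiply by a cut-off function in time.
The Fourier transform in $(t/\alpha,x)$, with dual variable
$\zeta=(\zeta_0,\zeta')$, gives
$\mathrm{i}|\zeta|y\widehat f_j=\widehat g_j+\diver_p\widehat g_j'$, where
$y(p)=(\zeta_0+\zeta'\cdot u(p))/|\zeta|$. The functions $y$ form a compact
family of nonzero trigonometric polynomials, so $|\{|y|\le\sigma\}|\to0$ as
$\sigma\to0$, uniformly in $\zeta$. Let $\chi\in C_c^\infty(-1,1)$ equal one
near zero. We split $\psi=\psi\chi(y/\sigma)+\psi(1-\chi(y/\sigma))$, use the
equation for the second part, and integrate by parts:
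$$
  \bigg|\int_{\T^d}\widehat f_j\psi dp\bigg|
  \le C|\{|y|\le\sigma\}|^{1/2}\|\widehat f_j\|_{L^2_p}
  +\frac{C(\sigma)}{|\zeta|}\big(\|\widehat g_j\|_{L^2_p}
  +\|\widehat g_j'\|_{L^2_p}\big).
$$
Hence, the high frequencies are uniformly small in $L^2$, which implies the
compactness.
\end{proof}

Let $\mathcal X$ be the closed convex set of all
$m^*\in L^2((0,1)\times\T^d;\R^2)$ with values in $\overline\M$. For
$m^*\in\mathcal X$, we solve the linear equation that is obtained from
\eqref{1.be} by evaluating $V$, $\nu_\alpha$, and $\F$ at $m^*$. The field
$(u,\na V)$ is divergence free and Lipschitz continuous in $(x,p)$. Thus, there
exists a unique bounded solution $f$, given by the method of characteristics.
It is a convex combination of values of $f^0$ and $\F(m^*)$, so $0\le f\le1$.
The map $m^*\mapsto m$ sends $\mathcal X$ into itself, and its range is
relatively compact by Lemma \ref{lem.av}. If $m_j^*\to m^*$, the coefficients
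converge strongly by Lemma \ref{lem.eq}, and the solutions converge weakly* by
uniqueness. Therefore, the map is continuous. Schauder's theorem gives a
solution on $(0,1)$, and repeating the construction gives a global one.

Now, let $f$ be any weak solution. By the uniqueness for the linear problem, it
satisfies $df/dt=\alpha^{-2}\nu_\alpha(\F-f)$ along almost every
characteristic. We apply the chain rule to the smooth convex function
$s_\sigma(f)=s(\sigma+(1-2\sigma)f)$. Since
$s_\sigma'(f)(\F-f)\le s_\sigma(\F)-s_\sigma(f)\le\log2$, Fatou's lemma allows
for the limit $\sigma\to0$:
$$
  H(f(t_1))-H(f(t_0))\le\frac{1}{\alpha^2}\int_{t_0}^{t_1}\iint_{\T^{2d}}
  \nu_\alpha s'(f)(\F-f)dpdxdt,
$$
where the integrand is understood as zero if $f=\F$. If $m(t,x)\in\pa\M$, then
$f=\F$ by Lemma \ref{lem.eq}. Otherwise, $s'(\F)=\lambda_0+\lambda_1\eps$, so
$\int s'(\F)(\F-f)dp=0$. With $A_1=f(1-\F)$ and $A_2=\F(1-f)$, the inequality
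between the logarithmic and the arithmetic mean gives
$$
  (s'(f)-s'(\F))(f-\F)=(A_1-A_2)\log\frac{A_1}{A_2}
  \ge\frac{2(A_1-A_2)^2}{A_1+A_2}=\frac{(f-\F)^2}{\Theta}.
$$
This shows \eqref{2.ent} and completes the proof of Proposition \ref{prop.kin}.
\end{appendix}

\end{document}
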